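\documentclass{amsart}

\newtheorem*{theorem}{Main Theorem}
\newtheorem*{localtheorem}{Local Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{subsection}

\usepackage{amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Hypersurfaces with projectively symmetric convex cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
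\subjclass[2020]{52A20, 53A20, 14J26}
\keywords{Ovaloids, projective reflections, hypersurfaces of revolution, cubic surfaces}

\begin{abstract}
Every plane section of a smooth ovaloid in $\R^3$ has a nontrivial projective symmetry if and only if the ovaloid is
\begin{itemize}
\item a projective image of a surface of revolution, or
\item a component of a cubic surface.
\end{itemize}
In $\R^n$, $n\ge4$, every hyperplane section has a projective reflection if and only if the ovaloid is projectively one of revolution. Both results come from a local classification of hypersurfaces with symmetric convex cross-sections, in which cones are the only further possibility. It extends the theory of Blaschke, Solomon and Gur beyond central symmetry.
\end{abstract}

\maketitle

\section{Introduction and Overview}

\subsection{Introduction and Main Theorem}

Work of Blaschke, Solomon and Gur shows that centrally symmetric convex cross-sections occur, in open families, only on quadrics and cylinders. In both cases the symmetry of the sections is explained by a continuous symmetry of the hypersurface. We ask whether this remains so when the \emph{kind} of symmetry is not prescribed. For reflections of every kind, and in $\R^3$ for all symmetries, we find exactly one exception: cubic surfaces.

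Smooth means $C^\infty$, and $n\ge3$. We regard $\R^n$ as an affine chart of $\PP(V)$, where $V=\R^{n+1}$. An \emph{ovaloid} is a smooth closed convex hypersurface with positive curvature, and an \emph{oval} is an ovaloid in a plane. These notions are projectively invariant, so the natural symmetries to allow are the projective ones.

\begin{definition}[reflection]
A \emph{reflection}, or harmonic homology, of a projective space is a map $x\mapsto x-2\lambda(x)p$, where $\lambda$ is a linear form with $\lambda(p)=1$. Its \emph{center} is $p$ and its \emph{mirror} is $\{\lambda=0\}$.
\end{definition}

A reflection with mirror at infinity is a central symmetry, and one with center at infinity is an affine mirror symmetry. The point and hyperplane reflections of spherical and hyperbolic geometry are further examples.

\begin{definition}[symmetric cross-cut]
Let $M\subset\R^n$ be a smooth hypersurface. In this paper a \emph{cross-cut} of $M$ is a component of a hyperplane section that is an ovaloid in the hyperplane, and along which the hyperplane is transverse to $M$. We call it \emph{symmetric} if
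\begin{itemize}
\item $n=3$ and it is invariant under some projective map of its plane other than the identity, or
\item $n\ge4$ and it is invariant under some reflection of its hyperplane.
\end{itemize}
\end{definition}

No relation between the symmetries of different cross-cuts is assumed. An ovaloid is \emph{of revolution} if it is invariant under the rotations about some affine subspace of codimension two.

\begin{theorem}
All cross-cuts of an ovaloid $M\subset\R^n$ are symmetric if and only if $M$ is a projective image of an ovaloid of revolution, or $n=3$ and $M$ lies on a cubic surface.
\end{theorem}

The second alternative is not contained in the first. Every cubic surface close to the union of a sphere and the plane at infinity has an ovaloid component. A generic one has no projective symmetry, yet each of its ovals has a reflection.

As in the centrally symmetric case, the phenomenon is local. Call an open subset of $M$ \emph{conical} if its tangent hyperplanes pass through a fixed point of $\PP(V)$; this includes cylinders. Call it \emph{rotational} if, in suitable homogeneous coordinates, it is tangent to one of the fields
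\begin{equation}\label{E:rot}
x_1\partial_2-x_2\partial_1,\qquad x_1\partial_2+x_2\partial_1,\qquad x_0\partial_1+x_1\partial_2 .
\end{equation}
These generate elliptic, hyperbolic and parabolic rotations. Cross-cuts persist under small motions of the hyperplane, so they form an $n$-dimensional manifold.

\begin{localtheorem}
Let $M\subset\R^n$ be a smooth hypersurface and $U$ a nonempty open set of symmetric cross-cuts. Then each cross-cut in a dense open subset of $U$ has a neighborhood in $M$ that is
\begin{enumerate}
\item conical, or
\item rotational, or
\item contained in an irreducible cubic surface, with $n=3$.
\end{enumerate}
If $M$ is connected and real analytic, then one of these holds for all of $M$.
\end{localtheorem}

Convexity of the sections matters. The generic hyperplane sections of the tangent surface of the twisted cubic, and of the secant variety of the rational normal quartic, also have reflections. They are tricuspidal quartics and four-nodal cubic surfaces. We do not treat nonsmooth convex bodies, nor symmetries other than reflections when $n\ge4$.

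\subsection{Historical Background}

Blaschke \cite{Bl} proved that a convex surface is quadric if its nearly tangent sections are centrally symmetric. Solomon dropped the convexity of the surface, first for hypersurfaces of revolution \cite{So09} and then for all surfaces in $\R^3$ \cite{So12}. Gur \cite{Gur} carried this to higher dimensions. Their local result reads as follows.

\begin{proposition*}[\cite{So12,Gur}]
A transversely convex tube whose cross-cuts are all centrally symmetric lies on a cylinder or on a quadric.
\end{proposition*}

For mirror symmetry, K.~Bezdek conjectured that a convex body in $\R^3$ whose plane sections all have an axis of symmetry is an ellipsoid or a body of revolution. See \cite{BLNP}, and \cite{Za} for the affine form of the question. Montejano \cite{Mo} showed that such a body has a circular section through each interior point. Arocha, Bracho and Montejano \cite{ABM} and Alfonseca and Zawalski \cite{AZ} obtained classifications under additional hypotheses that align the symmetries of different sections. Projective reflections of sections appear in the false pole theorem of Larman and Morales-Amaya \cite{LM}, where all mirrors lie in one given hyperplane.

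The Main Theorem answers the projective form of Bezdek's question for ovaloids, with no alignment hypothesis. The expected answer is correct for $n\ge4$ and fails for $n=3$.

\subsection{Overview of the proof of main theorem}

A Baire argument lets us choose the symmetries smoothly (Lemma \ref{L:select}). Following Solomon and Gur, we then differentiate the symmetry condition as the hyperplane tilts. This produces polynomial vector fields tangent to the cross-cut, an idea used for Banach's isometric subspace problem by Ivanov, Mamaev and Nordskova \cite{IMN}.

For a reflection, the obstruction to extending it off its hyperplane is a function $\alpha$ on the cross-cut, which measures the drift of the midpoints of the chords through the center. There are three steps.

\medskip\noindent
\textbf{Proposition \ref{P:extend}} (Extension lemma). \emph{If $\alpha$ is always constant, the reflections extend to $M$, and $M$ is conical or rotational near some cross-cut.}

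\medskip\noindent
\textbf{Proposition \ref{P:high}.} \emph{If $n\ge4$, then $\alpha$ is constant.}

\medskip\noindent
\textbf{Proposition \ref{P:cubic}} (Cubic lemma). \emph{If $n=3$ and $\alpha$ is not constant, then $M$ is a cubic surface near the cross-cut.}
\medskip

In the last two steps we solve the equation for $\alpha$ explicitly. The unwanted solutions make $M$ algebraic, and we exclude them by examining its complex singular curve. When $n=3$, rotations of odd order remain; they contribute only cones (Proposition \ref{P:odd}). Finally, a Helly-type argument turns local rotations of an ovaloid into a global one.

\section{Ovaloids and Projective Symmetry}

This section contains the facts we need about a single convex hypersurface.

\subsection{Tangent fields}

We work on the cone in $V$ over a hypersurface, and write $\nu=\nu_x\in V^*$ for a conormal at $x$. A real or complex vector field $Y$ is \emph{tangent} if $\nu(Y)=0$. Endomorphisms are regarded as linear fields. The Euler field $x$ is always tangent, and no nonzero constant field is tangent to an ovaloid $\Sigma$. The linear fields tangent to $\Sigma$, modulo the Euler field, form the Lie algebra of its projective automorphism group $\Aut\Sigma$.

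\begin{lemma}\label{L:compact}
If an ovaloid $\Sigma$ is not an ellipsoid, then $\Aut\Sigma$ is projectively conjugate to a compact group of Euclidean isometries. In particular, an oval that is not a conic has a finite group, which is cyclic of odd order unless it contains a reflection.
\end{lemma}

\begin{proof}
The group is compact by Soci\'e-M\'ethou's theorem \cite{SM}. By averaging, it fixes an interior point, a hyperplane missing $\Sigma$, and a Euclidean metric on the complement of that hyperplane. The last claim follows from the list of closed subgroups of $\mathrm O(2)$.
\end{proof}

On an ovaloid $M\subset\R^n$, let $\Omega$ be the open set where the Fubini--Pick cubic form is nonzero. We use two classical facts \cite{NS}. A connected open subset of $M\setminus\Omega$ lies on a quadric. On $\Omega$, scaling the second fundamental form so that the cubic form has norm one gives a projectively invariant Riemannian metric $\gamma$, the Fubini metric.

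For a subspace $\fh\subset\mathfrak{sl}(V)$, let $r(\fh)$ be the largest dimension of the space $\fh(x)\subset T_x\PP(V)$ of its values. It is attained on a dense subset of $\PP(V)$.

\begin{lemma}[Rank lemma]\label{L:rank}
Let $\fh$ be tangent to a nonempty open set $O\subset\Omega$. Then $r(\fh)\le n-1$, and every $\fh'\supset\fh$ with $r(\fh')=r(\fh)$ is tangent to $O$.
\end{lemma}

\begin{proof}
For a lift $f\colon O\to V$, the density-valued form $\det(f,\partial_1f,\dots,\partial_{n-1}f,\partial_i\partial_jf)$ is conformal to $\gamma$. It is multiplied by $\lambda^{n+1}$ when $f$ is multiplied by $\lambda$. Hence exactly one lift in the positive half-cone makes it $\pm\gamma\otimes\mathrm{vol}_\gamma$. This lift and the transverse field $\Delta_\gamma f$ are equivariant under $\mathrm{SL}(V)$.

So $(x,s)\mapsto[f(x)+s\Delta_\gamma f(x)]$ gives local coordinates on $\PP(V)$ in which each $X\in\fh$ reads $(X|_O,0)$. Therefore $\dim\fh(x)=r(\fh)$ on a dense subset of $O$. At such points $\fh'(x)=\fh(x)\subset T_xM$.
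\end{proof}

\subsection{Ovals with a rotation of odd order}\label{S:odd}

Let an oval $\Sigma\subset\PP(W)$ be invariant under a map $g$ of odd prime order $k$. Choose a basis $e_0,e_1,e_2=\bar e_1$ of $W\otimes\C$, with $e_0$ real and inside $\Sigma$, in which $g=\operatorname{diag}(1,\zeta,\bar\zeta)$. Let $x_0,x_1,x_2$ be the dual coordinates, so that $x_0\ne0$ on $\Sigma$. Put $\nu_i=\nu(e_i)$, normalized by $\nu_0=1$.

A function has \emph{weight} $r\in\mathbb Z/k$ if composing with $g$ multiplies it by $\zeta^r$. Thus $x_i$ has weight $w_i$ and $\nu_i$ has weight $-w_i$, where $(w_0,w_1,w_2)=(0,1,-1)$. We give $\partial_i$ the weight $-w_i$.

\begin{lemma}\label{L:odd}
Suppose that $\Sigma$ has no reflection.
\begin{enumerate}[(a)]
\item $\Sigma$ lies on no algebraic curve of degree $d\le4$, nor of degree $5$ if $k\ge5$.
\item Every complex quadratic field of nonzero weight tangent to $\Sigma$ has the form $\ell(x)x$.
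\item Let $\varphi$ have weight $r$, and let $i\ne j$ satisfy $r+w_i+w_j\ne0$. If $x_i\varphi=\nu(B_ix)$ and $x_j\varphi=\nu(B_jx)$ on $\Sigma$ for linear maps $B_i,B_j$, then $\varphi=\nu(v)$ for some $v\in W\otimes\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A smooth regular curve contained in an algebraic curve is analytic \cite[\S8.1]{BCR}. So $\Sigma$ would lie on a unique irreducible curve $f=0$, with $f$ real. Since $k$ is odd, $f$ is $g$-invariant. In the stated degrees this forces $f=R(|x_1|^2)+\operatorname{Re}(cx_1^k)$ on $x_0=1$.

Thus $f$ has $k$ reflections, whose mirrors meet $\Sigma$ in $2k$ points. The curve has at most $(d-1)(d-2)/2<2k$ singular points. So one of the reflections preserves an arc of $\Sigma$, and by analyticity all of $\Sigma$.

(b) Let $Y$ be such a field. The quintic $f=\det(x,Y,\bar Y)$ vanishes on $\Sigma$. Suppose that $f\ne0$. By (a) it is irreducible, so $Y$ and $\bar Y$ are tangent to the whole curve $f=0$. By Saito's criterion \cite{Sa}, this curve is free with exponents $(2,2)$. A free curve of degree $d$ with exponents $(d_1,d_2)$ has total Tjurina number $(d-1)^2-d_1d_2$ \cite{DS}, here $12$. The Tjurina number of a singularity is at most twice its $\delta$-invariant, and the arithmetic genus is $6$, so the curve is rational. The real points of its normalization form one circle, whose image must be $\Sigma$. A generic real line missing $\Sigma$ then contains no real point of the curve. This is impossible in odd degree.

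Hence $f=0$, and the cross products $x\times Y$ and $x\times\bar Y$, taken in real coordinates, are proportional. Suppose that $x\times Y=h\pi\ne0$, where $h$ is a polynomial and the components of $\pi$ are coprime. Then $\pi$ may be taken real, so it has weight zero, and $h$ has nonzero weight. In particular $h$ is not constant. As $\pi\cdot x=0$, we have $\pi=x\times Y_0$ with $Y_0$ real of degree at most one, and $\deg h\le2$.

The polynomial $h$ vanishes on no arc of $\Sigma$, for it would then be a multiple of a real conic and have weight zero. So $Y_0$ is tangent to $\Sigma$. This is impossible if $Y_0$ is constant, and contradicts Lemma \ref{L:compact} if $Y_0$ is linear. Thus $x\times Y=0$.

(c) We may take $B_i$ and $B_j$ of pure weight. By (b), $x_jB_ix-x_iB_jx=\ell(x)x$. Evaluating at the third basis vector shows that $\ell=c_ix_j-c_jx_i$. Then $x_j(B_i-c_i)x=x_i(B_j-c_j)x$, so $(B_i-c_i)x=x_iv$ for some $v$, and $\varphi=\nu(v)$.
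\end{proof}

\section{Families of Cross-cuts}

We now let the cross-cut vary. Locally we label it by its hyperplane $\xi$ and write $\Sigma_\xi$.

\subsection{Smooth choice of symmetries}

\begin{lemma}[Selection lemma]\label{L:select}
Let $\mathcal C$ be a countable union of conjugacy classes of elements of finite order in $\mathrm{PGL}_n(\R)$. Suppose that each cross-cut in a nonempty open set $U$ has an automorphism in $\mathcal C$. Then there is a nonempty smooth manifold $N$ of pairs $(\xi,g)$, with $g\in\Aut\Sigma_\xi$ in one of these classes, such that $N\to U$ is a submersion. Its fiber through $(\xi,g)$ is open in the conjugacy class of $g$ in $\Aut\Sigma_\xi$.
\end{lemma}

\begin{proof}
Shrink $U$, identify the hyperplanes smoothly, and regard $\mathcal C$ as a disjoint union of manifolds. Choose defining functions $F_\xi$ and parameterizations $\sigma_\xi\colon\mathbb S^{n-2}\to\Sigma_\xi$, smooth in $\xi$. The pairs with $g\in\Aut\Sigma_\xi$ form the common zero set $Z\subset U\times\mathcal C$ of the functions $\Phi_u=F_\xi(g\sigma_\xi(u))$.

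At a point of $Z$, the common kernel of the $g$-differentials of the $\Phi_u$ consists of those elements of $\mathfrak a=\operatorname{Lie}\Aut\Sigma_\xi$ that lie in the range of $1-\Ad g$. Since $g$ has finite order, this is $(1-\Ad g)\mathfrak a$, the tangent space of the conjugacy class in $\Aut\Sigma_\xi$. Its dimension $d$ is upper semicontinuous on $Z$.

Near a point with $d=d_0$, choose a maximal set of $\Phi_u$ with independent $g$-differentials. They cut out a manifold $N'$, fibered in $d_0$-balls over an open set $U'\subset U$. It contains $Z$ locally, and $d\le d_0$ on $N'\cap Z$. In each fiber the set $Z\cap\{d=d_0\}$ is closed. It is also open, because it is invariant under conjugation. So it is empty or the whole fiber, and the latter happens over a relatively closed subset of $U'$.

Countably many of these subsets cover $U$. By Baire's theorem one has interior points, and we let $N$ be the part of $N'$ over its interior.
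\end{proof}

\subsection{Algebraic cross-cuts}

\begin{lemma}\label{L:alg}
Suppose that every cross-cut near $\Sigma$ lies on an irreducible algebraic hypersurface of degree $d$ in its hyperplane. Then these are the hyperplane sections of one irreducible hypersurface $\cX$ of degree $d$, which contains a neighborhood of $\Sigma$ in $M$.
\end{lemma}

\begin{proof}
Choose coordinates $(x,y,z)\in\R^{n-1}\times\R\times\R$ with $\Sigma\subset\{z=0\}$, such that $(0,1,0)$ is not on the algebraic hypersurface containing $\Sigma$. For small $\eta$, the cross-cut $\Sigma_\eta$ in $z=\eta\cdot x$ has a unique equation $f_\eta(x,y)$ of degree $d$ that is monic in $y$. As the unique solution of a smooth linear system, it is smooth in $\eta$. Write $D_i=\partial/\partial\eta_i$.

A point of $\Sigma_\eta$ stays on the cross-cut when $\eta$ moves orthogonally to $x$. Hence $x_jD_if-x_iD_jf$ vanishes on $\Sigma_\eta$, and so is divisible by $f_\eta$. Its degree in $y$ is less than $d$, so it is zero. Thus $D_if=x_if^{(1)}$ for a form $f^{(1)}$ of degree $d-1$. Equality of mixed partials now gives $D_if^{(l)}=x_if^{(l+1)}$ inductively, with $f^{(d+1)}=0$. By Taylor's formula,
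\[
f_\eta=\sum_{l=0}^d\frac{(\eta\cdot x)^l}{l!}f_0^{(l)} .
\]
Define $\cX$ by $\sum z^lf^{(l)}_0/l!=0$. The cross-cuts $\Sigma_\eta$ fill a neighborhood of $\Sigma$, because $x\neq0$ on $\Sigma$.
\end{proof}

We regard $\cX$ as a complex variety. Hyperplanes that are generic in the Zariski sense are dense among the real ones. For these, Bertini's theorem gives $\operatorname{Sing}(\cX\cap\xi)=(\operatorname{Sing}\cX)\cap\xi$.

\section{Proof of Main Theorem}

In Subsections \ref{S:mid}--\ref{S:cubic}, $N$ is a manifold of reflections as in Lemma \ref{L:select}, and $m=n-1$.

\subsection{The midpoint equation}\label{S:mid}

We first express the persistence of a reflection as a differential equation. Fix $(\xi,g)\in N$ and write $\Sigma=\Sigma_\xi$. Choose \emph{adapted coordinates} $(x,y,z)\in\R^m\times\R\times\R$, in which $\xi=\{z=0\}$ and $g(x,y)=(x,-y)$.

The center $p=(0,1,0)$ is not on $\Sigma$, since a positively curved hypersurface is not symmetric about one of its own points. At a point of $\Sigma$ on the mirror, the tangent hyperplane is $g$-invariant and differs from the mirror, so it contains $p$. The other points of $\Sigma$ lie in pairs on secant lines through $p$. These lines form a connected open set $D\subset\PP^{m-1}$.

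Over $D$ and near $z=0$, the hypersurface $M$ has two sheets $y=y_\pm(x,z)$. So it has the equation
\[
y^2-2\mu(x,z)y=w(x,z),\qquad \mu=\tfrac12(y_++y_-),\quad w=-y_+y_- ,
\]
with $\mu(x,0)=0$. From now on $w$ means $w(x,0)$, and
\[
\alpha(x)=\mu_z(x,0).
\]
The functions $w$ and $\alpha$ are homogeneous of degrees $2$ and $0$. A change of adapted coordinates replaces $\alpha$ by $c\alpha+c'$ with $c\ne0$. Hence ``$\alpha$ is not constant'' is a well-defined open condition on $N$.

\begin{lemma}[Midpoint equation]\label{L:mid}
\leavevmode
\begin{enumerate}[(a)]
\item $\alpha$ extends to a smooth $g$-invariant function on $\Sigma$.
\item Take a curve in $N$ whose hyperplanes are $z=s\,\eta\cdot x$ to first order in $s$. Let its centers be $(sb,1,0)$ and its mirrors $y=s\,\beta\cdot x$ to first order. Then
\begin{equation}\label{E:tilt}
\alpha\,\eta\cdot x=\beta\cdot x-\tfrac12dw(b).
\end{equation}
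\item Along a curve in $N$ with hyperplanes $z=sy$, there are adapted coordinates in which $\dot w=2\alpha w$ at $s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ define $M$. By positive curvature, $F_y$ vanishes on $\Sigma$ to exactly first order along the mirror, and it vanishes nowhere else. So $\partial y/\partial z=-F_z/F_y=h/y$ with $h$ smooth on $\Sigma$. Then $\alpha=(h-h\circ g)/2y$, which proves (a).

To first order, the section by $z=s(\eta\cdot x+\varepsilon y)$ is
\[
y^2-w=s(\eta\cdot x+\varepsilon y)(2\alpha y+w_z).
\]
Pass to coordinates adapted to its reflection by substituting $x+syb$ for $x$ and $y+s\beta\cdot x$ for $y$. To first order the equation becomes
\[
y^2+sy\bigl(2\beta\cdot x-dw(b)-2\alpha\,\eta\cdot x-\varepsilon w_z\bigr)=w+s\bigl(w_z\,\eta\cdot x+2\varepsilon\alpha w\bigr).
\]
By symmetry the coefficient of $y$ vanishes. Take $\varepsilon=0$ for (b), and $(\eta,\varepsilon)=(0,1)$ for (c).
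\end{proof}

Choose a smooth complement to the fibers of $N$. Then $b$ and $\beta$ are linear in $\eta$, and \eqref{E:tilt} becomes
\begin{equation}\label{E:main}
\alpha(x)\,x=B\nabla w(x)+Cx .
\end{equation}
Here $B$ and $C$ are $m\times m$ matrices depending smoothly on the point of $N$, and $b=-2B^{T}\eta$.

\begin{remark}\label{R:two}
Two observations will be used repeatedly.
\begin{enumerate}[(i)]
\item If $\alpha\ell$ is a linear form for two independent linear forms $\ell$, then $\alpha$ is constant. So for nonconstant $\alpha$, we have $\rank B\ge m-1$, and $w$ is not a quadratic form.
\item Suppose that the centers of all nearby reflections lie in a fixed complex projective $2$-plane, which meets $\xi$ in a line. Then the velocities $(b,0,0)$ point along that line, so $\rank B\le1$.
\end{enumerate}
\end{remark}

\subsection{Extending the reflection}

\begin{proposition}[Extension lemma]\label{P:extend}
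If $\alpha$ is constant at every point of $N$, then some cross-cut occurring in $N$ has a conical or rotational neighborhood.
\end{proposition}

\begin{proof}
By \eqref{E:tilt}, the linear field $y\,b\cdot\partial_x+\bigl((\beta-\alpha\eta)\cdot x\bigr)\partial_y$ annihilates $y^2-w$, so it is tangent to $\Sigma$. Conjugating $g$ by its flow gives a curve in the fiber of $N$ along which the center has velocity $b$. Subtracting, we obtain for each $\eta$ a tangent vector of $N$ that tilts the hyperplane by $\eta$ and does not move the center.

Shrink $N$ so that the map sending a reflection to its center has constant rank. Each fiber of this map then submerses onto an open set of hyperplanes through the center. So for small $\eta$, the cross-cut in $z=\eta\cdot x$ has a reflection with the same center $p$ and with mirror $y=\beta(\eta)\cdot x$, where $\beta$ is smooth and $\beta(0)=0$. For $x$ in a fixed small open set this says
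\[
\mu(x,\eta\cdot x)=\beta(\eta)\cdot x .
\]
Differentiating in $\eta$ shows that each such $x$ is an eigenvector of the transposed Jacobian of $\beta$. Hence $\partial_i\beta_j=c(\eta)\delta_{ij}$. Since $m\ge2$, equality of mixed partials makes $c$ constant, and $\beta=\alpha\eta$.

All these reflections are therefore restrictions of one reflection $G=I-2p\otimes\lambda$ of $\PP(V)$, with $\lambda=y-\alpha z$. The cross-cuts just considered fill a neighborhood of $\Sigma$, which $G$ preserves. The map $G$ depends smoothly on the point of $N$, and the size of the neighborhood is locally uniform.

Now move along a curve in $N$ with hyperplanes $z=sy$. Normalize so that $\lambda(\dot p)=\dot\lambda(p)=0$. We have $z(\dot p)=1$, so $\dot p\ne0$. The field
\[
-\tfrac12\dot GG=p\otimes\dot\lambda-\dot p\otimes\lambda
\]
is tangent to $M$ near $\Sigma$. If $\dot\lambda=0$, then $\nu(\dot p)=0$ there, and $M$ is conical. Otherwise the field is, up to scale, one of those in \eqref{E:rot}, according as $\dot\lambda(\dot p)$ is positive, negative or zero.
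\end{proof}

\subsection{No exceptions in higher dimensions}

\begin{proposition}\label{P:high}
If $n\ge4$, then $\alpha$ is constant at every point of $N$.
\end{proposition}

\begin{proof}
Suppose not, and shrink $N$ so that $\alpha$ is nowhere constant. Differentiate \eqref{E:main} and multiply on the right by $B^T$. Since $B(\nabla^2w)B^T$ is symmetric, the skew part gives
\begin{equation}\label{E:skew}
x\wedge B\nabla\alpha=\alpha S+T,\qquad S=B-B^T,\quad T=CB^T-BC^T ,
\end{equation}
where $u\wedge v=uv^T-vu^T$. Hence $\alpha\,x\wedge S=-x\wedge T$ in $\Lambda^3\R^m$.

Suppose that $S=0$. Then $T=0$, because $m\ge3$, and $B\nabla\alpha$ is parallel to $x$. If $B$ is invertible, $\nabla\alpha$ is parallel to $B^{-1}x$. If not, a generic $x$ is outside the range of $B$, so $\nabla\alpha$ lies in the line $\ker B$. Either way, Euler's relation $x\cdot\nabla\alpha=0$ confines the open set $\{\nabla\alpha\ne0\}$ to a quadric or a hyperplane. So $S\ne0$.

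If $m\ge4$, the map $x\mapsto x\wedge S$ has rank at least two, contradicting Remark \ref{R:two}(i).

Let $m=3$. Choose coordinates $(x_0,x_1,x_2)$ such that $x\wedge S$ is a multiple of $x_0$ and $\alpha=x_1/x_0$. If $b_0,b_1,b_2$ are the columns of $B$, then \eqref{E:skew} reads
\[
x\wedge(x_0b_1-x_1b_0)=x_0x_1S+x_0^2T .
\]
Comparing coefficients gives $b_0=0$, $b_1=\sigma e_2$ and $S=\sigma e_1\wedge e_2$ with $\sigma\ne0$. So
\[
B=\begin{pmatrix}0&0&0\\0&0&2\sigma\\0&\sigma&*\end{pmatrix}
\]
has rank two.

By Lemma \ref{L:mid}(a), $x_1=\alpha x_0$ on $\Sigma$ with $\alpha$ bounded. If $\Sigma$ met the line $L=\{x_0=x_1=0\}$ of $\xi$, all planes through $L$ but at most one would cut it in ovals, and $\alpha$ would be unbounded. So $\Sigma$ lies in the chart $x_0=1$. Integrating \eqref{E:main} there and redefining $x_2$, we get $w=x_1^2x_2+Q$ with $\deg Q\le2$. Thus $\Sigma$ lies on the irreducible cubic surface
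\[
\cY:\quad x_0y^2=x_1^2x_2+x_0Q(x_0,x_1,x_2).
\]

The planes $x_1=t$ that cut $\Sigma$ in ovals meet $\cY$ in conics, which must be ellipses. So the coefficient of $x_2^2$ in $Q$ is negative, say $-c^2$. Completing the square puts $\cY$ in the form
\[
y^2+(cx_2-R(t))^2=P(t),
\]
where $P$ is a quartic with positive leading coefficient. Let $[t_1,t_2]$ be the range of $t$ on $\Sigma$. Then $P>0$ on $(t_1,t_2)$, and positive curvature makes $t_1$ and $t_2$ simple roots. By its sign at $\pm\infty$, $P$ has two further real roots, one on each side. So all its roots are simple, and $\cY$ has no complex singular point with $x_0\ne0$. Its only singular points are the two points $y=\pm icx_2$ of $L$. Note that $p\in L$.

This holds at every point of $N$, so Lemma \ref{L:alg} gives an irreducible cubic threefold $\cX$. By Bertini's theorem, its singular set is a curve of degree two, apart from finitely many points. A line through two singular points of a cubic lies on the cubic. So the curve is not a pair of skew lines, for $\cX$ would then contain their span. It therefore lies in a $2$-plane. This plane contains $L$ for generic $\xi$, and so it contains every center. Remark \ref{R:two}(ii) now contradicts $\rank B=2$.
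\end{proof}

\subsection{Cubic surfaces}\label{S:cubic}

\begin{proposition}[Cubic lemma]\label{P:cubic}
Let $n=3$. If $\alpha$ is not constant at $(\xi,g)\in N$, then a neighborhood of $\Sigma_\xi$ lies on an irreducible cubic surface.
\end{proposition}

\begin{proof}
Shrink $N$ so that $\alpha$ is nowhere constant. Write $x=(x_0,x_1)$ and $t=x_1/x_0$. Let $\cQ$ be the space of quadratic forms, and identify $\varphi\,dx_0\wedge dx_1$ with $\varphi$. Let $\theta$ be a nonzero constant multiple of the $1$-form $(\operatorname{adj}B)x\cdot dx$. Then $\theta\wedge d\varphi$ is the same multiple of $\det(x,B\nabla\varphi)$.

By \eqref{E:main}, $\theta\wedge dw\in\cQ$ at every point of $N$. Differentiating along the curve of Lemma \ref{L:mid}(c) gives
\begin{equation}\label{E:second}
2\,\theta\wedge d(\alpha w)+\dot\theta\wedge dw\in\cQ .
\end{equation}
Steps 1 and 2 show that the open set where $\rank B=2$ is empty.

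\medskip\noindent
\textbf{Step 1: rank two forces special quartics.} Take $\theta=B^{-1}x\cdot dx$ and put $\vartheta=x_0\,dx_1-x_1\,dx_0$. By \eqref{E:main},
\[
\theta=dq+\kappa\vartheta,\qquad dw=\alpha\theta+dQ+c\,\vartheta
\]
for some $q,Q\in\cQ$ and $\kappa,c\in\R$. Here $\kappa=0$ exactly when $B$ is symmetric. Contract with the Euler field and substitute back:
\begin{equation}\label{E:ode}
w=\alpha q+Q,\qquad q\,d\alpha=(\kappa\alpha+c)\vartheta .
\end{equation}
We have $q\ne0$ by Remark \ref{R:two}(i). Since $dq\wedge\vartheta=2q$, we get $\theta\wedge d\alpha=2(\kappa\alpha+c)$, and \eqref{E:second} becomes
\begin{equation}\label{E:alg}
4\kappa q\alpha^2+\alpha\bigl[\,2\theta\wedge(dQ+c\vartheta)+4cq+4\kappa Q+\dot\theta\wedge\theta\,\bigr]\in\cQ .
\end{equation}
The bracket belongs to $\cQ$.

Suppose that $\kappa=0$ on an open subset of $N$. Then $q$ is nondegenerate, $c\ne0$, and $\alpha=c\int dt/q$ is not rational. So the bracket vanishes:
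\[
8cq+dq\wedge d(2Q-\dot q)=0 .
\]
This says that a trace-free linear field multiplies $q$ by a nonzero constant. That is impossible, because its flow preserves the discriminant of $q$.

We may therefore assume $\kappa\ne0$ throughout. On an interval where $q\ne0$, the function $\tilde\alpha=\alpha+c/\kappa$ is a multiple of $\exp(\kappa\int dt/q)$. Choose an interval where it is nonzero. By \eqref{E:alg},
\[
q\tilde\alpha^2\in\tilde\alpha\cQ+\cQ ,
\]
so $\tilde\alpha$ is algebraic. This requires $q$ to have two distinct real zeros. We may take $q=\pm x_0x_1$, with $t>0$ on the interval, and then $\tilde\alpha$ is a multiple of $t^\gamma$ with $\gamma=\pm\kappa$.

Here $\gamma\ne0$, and $\gamma\ne\pm1$ because $B$ is invertible. The last display requires $2\gamma+1\in\{\gamma,\gamma+1,\gamma+2,0,1,2\}$. Hence $\gamma=\pm\frac12$. Exchanging $x_0$ and $x_1$ if necessary and renaming $Q$, we obtain
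\[
\tilde\alpha=\pm a\,t^{-1/2},\qquad w=a\,t^{1/2}+Q,\qquad a\ne0 .
\]

By \eqref{E:ode}, these formulas persist in $D$ as long as $0<t<\infty$. The oval cannot reach $t=0$, since $\alpha$ is bounded. Suppose it reaches $t=\infty$. There $1/t$ vanishes to order at most two along $\Sigma$, and on one side it is a multiple of $\tilde\alpha^2$. So the point is on the mirror, and $\tilde\alpha$ has a simple zero. This contradicts the $g$-invariance of $\tilde\alpha$.

The whole oval is therefore given, for $\tau_1\le\tau\le\tau_2$ with $\tau_1>0$, by
\[
t=\tau^2,\qquad y^2=P(\tau)=Q_2\tau^4+Q_1\tau^2+a\tau+Q_0 .
\]
By positive curvature, $\tau_1$ and $\tau_2$ are simple roots of $P$. The oval lies on the quartic
\[
\cY:\quad(y^2-Q)^2=a^2x_0^3x_1 .
\]
Its part $x_0\ne0$ is isomorphic to $y^2=P(\tau)$. So $\cY$ is irreducible, and as $P$ has no triple root, the singular points of this part are nodes.

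Let $L=\{x_0=0\}$, a line through $p$. If $Q_2\ne0$, then $L$ meets $\cY$ in two cusps. If $Q_2=0$, then $Q_1\ne0$, and $L$ meets $\cY$ in a single point. Using $E=y^2-Q$ and $y$ as local coordinates, we see that this point is a singularity of type $A_5$, that is, $E^2=y^6$. Its tangent line is $L$.

\medskip\noindent
\textbf{Step 2: no surface has these sections.} Lemma \ref{L:alg} gives an irreducible quartic surface $\cX=\{F=0\}$. Let $\Gamma$ be the union of those components of its singular curve along which the quadratic part of $F$ has rank at most one. For generic $\xi$, the set $\Gamma\cap\xi$ consists of the singular points of $\cY$ that are not nodes. So it equals $\cY\cap L$, and $\Gamma$ has degree two or one.

We claim that $L$ lies in a fixed plane for generic $\xi$. By Remark \ref{R:two}(ii), this contradicts $\rank B=2$. The claim is clear if $\Gamma$ is a plane curve of degree two. Otherwise use homogeneous coordinates $(u,v)\in\C^2\times\C^2$.

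Suppose that $\Gamma$ consists of the skew lines $u=0$ and $v=0$. Then $F$ has bidegree $(2,2)$, and its discriminant in $u$ vanishes for all $v$. So $F$ has a square factor, which is false.

Suppose that $\Gamma$ is the line $u=0$. Write $F=F_2+F_3+F_4$ by degree in $u$. Then $F_2=A(v)\Lambda(u,v)^2\ne0$, with $\Lambda$ irreducible and linear in $u$. If $\Lambda$ does not depend on $v$, then $L$ lies in the plane $\Lambda=0$, as claimed.

Otherwise $\Lambda$ is a nondegenerate bilinear form, and we may take $A=1$. The line $L$ meets $\cX$ with multiplicity four, so $F_3$ vanishes on $\Lambda=0$. Thus $F_3=2\Lambda K(u)$, and
\[
F=(\Lambda+K)^2+R(u)
\]
for a nonzero quartic form $R$. For generic $v$, the form $R$ does not vanish on the direction $\Lambda(\cdot,v)=0$. So the generic plane section has a singularity of type $A_3$ on $\Gamma$, whereas $\cY$ has one of type $A_5$. This proves the claim.

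\medskip\noindent
\textbf{Step 3: rank one.} Now $\rank B=1$ on all of $N$. Choose coordinates in which the first row of $B$ is zero. After a suitable choice of $x_1$, equation \eqref{E:main} says
\[
\alpha=t+\text{const},\qquad dw(v)=x_1^2/x_0+\text{a linear form},
\]
for some $v\ne0$. As $\alpha$ is smooth, $x_0\neq0$ on $D$.

Suppose that $x_0(v)\ne0$. Subtracting a multiple of $x_0$ from $x_1$, we may assume that $v$ is parallel to $e_0$. Then $2w-tw'=ct^2+\text{(affine)}$ with $c\ne0$, so $w=-ct^2\log|t|+Q$ on an interval. Here $\theta\wedge d\varphi$ is a multiple of $2\varphi-t\varphi'$. The first term of \eqref{E:second} therefore contains $t^3\log|t|$ with a nonzero coefficient. The second is a combination of the functions $x_i\partial_jw$, none of which contains it. This is a contradiction.

So $x_0(v)=0$, and $w$ is a polynomial of degree exactly three in $t$. Every cross-cut occurring in $N$ thus lies on an irreducible cubic $y^2=w(t)$, and Lemma \ref{L:alg} finishes the proof.
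\end{proof}

\subsection{Rotations of odd order}

It remains to treat ovals that are symmetric but have no reflection.

\begin{proposition}\label{P:odd}
Let $n=3$. Suppose that the cross-cuts in an open set $U$ are not conics, and have automorphisms $g_\xi$ of odd prime order $k$ depending smoothly on $\xi$. If a dense set of them have no reflection, then each has a conical neighborhood.
\end{proposition}

\begin{proof}
Choose $e_0,e_1,e_2$ as in Subsection \ref{S:odd}, smoothly in $\xi$, and complete them by a real vector $e_3$. Write $de_i=\sum_j\omega_i^je_j$, so that $d\omega_i^j=\sum_l\omega_i^l\wedge\omega_l^j$. The forms $\theta_i=\omega_i^3$, $i=0,1,2$, are a complex coframe on $U$. Let $a=\nu(e_3)$, a real function on $\Sigma_\xi$.

In the moving coordinates $x_0,x_1,x_2$, all the ovals are invariant under one map $g$. Hence their normal velocity, which up to sign is
\begin{equation}\label{E:vel}
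a\sum_{i\le2}x_i\theta_i+\sum_{i,j\le2}x_i\nu_j\,\omega_i^j ,
\end{equation}
has weight zero. Let $a_r$ be the part of $a$ of weight $r$. Then $x_ia_r$ has the form $\nu(Bx)$ whenever $r+w_i\ne0$.

Let $r\ne0$, and suppose that $\Sigma_\xi$ has no reflection. Apply Lemma \ref{L:odd}(c), with $(i,j)=(0,1)$ if $r=1$, with $(0,2)$ if $r=-1$, and with $(1,2)$ otherwise. It follows that $a-a_0=\nu(v)$ for a unique real vector $v$ in the plane $\xi$. By continuity this holds for all $\xi$, with $v$ smooth. Replacing $e_3$ by $e_3-v$, we may assume that $a$ has weight zero.

The functions $x_i\nu_j$ with $i\ne j$ have nonzero weight, and they are linearly independent by Lemma \ref{L:compact}. So \eqref{E:vel} gives
\begin{equation}\label{E:a}
\omega_1^0=c\,\theta_1,\quad \omega_0^2=q\,\theta_1,\quad \omega_2^1=b\,\theta_1,\qquad (a+c)x_1+qx_0\nu_2+bx_2\nu_1=0,
\end{equation}
together with the conjugate equations. Here $b=0$ unless $k=3$.

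The structure equations now give $d\theta_1\equiv0$ modulo $\theta_1$. Differentiating $\omega_0^2$ modulo $\theta_1$ and $\omega_1^2$ modulo $\theta_2$, we find
\[
\theta_0\wedge\theta_1\wedge\omega_3^2=\theta_1\wedge\theta_2\wedge\omega_3^2=0 .
\]
So $\omega_3^2=\rho\,\theta_1$ for some $\rho$.

Extend $g$ to $G=\operatorname{diag}(1,\zeta,\bar\zeta,1)$ and put $u=ce_0+e_3$. Then
\[
dG\,G^{-1}=(1-\bar\zeta)Y\theta_1+(1-\zeta)\bar Y\theta_2,\qquad Y=u\otimes x_1+b\,e_1\otimes x_2+e_2\otimes(qx_0+\rho x_3).
\]
So $G$ is constant along the curves $\theta_1=\theta_2=0$. The cross-cuts along such a curve fill a neighborhood of $\Sigma_\xi$, because $x_0\ne0$ there. Hence $G$ preserves $M$ near $\Sigma_\xi$. Consequently $Y$, $\bar Y$ and $T=Y\bar Y-\bar YY$ are tangent to $M$ there. We have $\bar T=-T$ and
\[
Te_0=\bar qu-q\bar u,\qquad Te_3=\bar\rho u-\rho\bar u,\qquad Te_1=(|b|^2-\bar qc-\bar\rho)e_1 .
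\]

Suppose that $\Sigma_\xi$ has no reflection and $(q,b)\ne(0,0)$. By \eqref{E:a}, $a$ is not constant. Having weight zero, it is then not a combination of $\nu_0,\nu_1,\nu_2$.

The relation $\nu(Tx)=0$ shows that $(\bar q-q)x_0a$ has the form $\nu(Bx)$, and so does $x_1a$ by \eqref{E:a}. Lemma \ref{L:odd}(c) therefore forces $q$ to be real. Then $T$ preserves $\xi$, and acts on it as a scalar by Lemma \ref{L:compact}. Write $T=tI+v\otimes x_3$. Tangency gives $\nu(v)=0$ near $\Sigma_\xi$, so $v=0$. Since $T$ has trace zero, $T=0$.

It follows that $\rho$ is real, $q(c-\bar c)=\rho(c-\bar c)=0$ and $|b|^2=qc+\rho$. As $(q,b)\ne(0,0)$, the number $c$ is real. Eliminate $a+c$ between the last equation of \eqref{E:a} and its conjugate. The result is $\nu_1\partial_2H=\nu_2\partial_1H$, where
\[
H=3qx_0x_1x_2-\bar bx_1^3-bx_2^3 .
\]
So $H$ is constant on the oval in the chart $x_0=1$. This contradicts Lemma \ref{L:odd}(a).

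Thus $q=b=0$ on a dense set, hence on $U$, and $c=-a$ is real. The equation $0=d\omega_0^2=\theta_0\wedge\omega_3^2$ gives $\rho=0$. The tangent field $Y$ is now $u\otimes x_1$, so $\nu(u)=0$ near $\Sigma_\xi$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of the Local Theorem]
The cross-cuts with a neighborhood of one of the three kinds form an open set. We must find one in any nonempty open $U'\subset U$.

Suppose that all cross-cuts in some nonempty open subset of $U'$ have reflections. Apply Lemma \ref{L:select} to the class of reflections, and then Propositions \ref{P:extend}, \ref{P:high} and \ref{P:cubic}.

Otherwise $n=3$, and the ovals without reflections are dense in $U'$. Discard the conics, which form a closed nowhere dense set. By Lemma \ref{L:compact}, each remaining oval has a reflection or an automorphism of odd prime order. Apply Lemma \ref{L:select} to these classes. It cannot produce reflections, so Proposition \ref{P:odd} applies.

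Each of the three conclusions is the vanishing of a function that is analytic when $M$ is. This gives the last assertion.
\end{proof}

\begin{theorem}
All cross-cuts of an ovaloid $M\subset\R^n$ are symmetric if and only if $M$ is a projective image of an ovaloid of revolution, or $n=3$ and $M$ lies on a cubic surface.
\end{theorem}

\begin{proof}
An ovaloid of revolution is invariant under the orthogonal reflection along any direction of its plane of rotation. Every hyperplane is parallel to one such direction, so every cross-cut has a reflection. An oval on a cubic curve is a conic or the oval of a nonsingular cubic. In the second case, the real Weierstrass form $y^2=t^3+at+b$ exhibits the reflection $y\mapsto-y$.

Conversely, let all cross-cuts be symmetric. We may assume that $M$ is not an ellipsoid, so that $\Omega\ne\emptyset$. If $n=3$, we also assume that $M$ lies on no cubic surface. No open subset of $M$ is conical, because $M$ contains no segment.

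For $O\subset M$ open, let $\fg(O)\subset\mathfrak{sl}(V)$ consist of the fields tangent to $O$. Call a nonempty $O$ \emph{stable} if $\fg(O')=\fg(O)$ for every nonempty open $O'\subset O$. By maximizing the dimension, we see that every nonempty open set contains a stable one.

Choose a stable $O_1\subset\Omega$ and put $\fh_1=\fg(O_1)$. If $\fh_j$ is not tangent to all of $\Omega$, choose a stable $O_{j+1}\subset\Omega$ to which some element of $\fh_j$ is nowhere tangent, and put $\fh_{j+1}=\fh_j\cap\fg(O_{j+1})$. By Lemma \ref{L:rank},
\[
n-1\ge r(\fh_1)>r(\fh_2)>\cdots\ge0 .
\]
So the process stops at some $j\le n$, with $\fh_j$ tangent to $\Omega$.

In fact $\fh_j$ is tangent to $M$. Each component of $M\setminus\overline\Omega$ lies on a quadric. For $X\in\fh_j$, the function $\nu(Xx)$ is analytic on that quadric, and vanishes to infinite order at a boundary point of the component. So it vanishes on the component.

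Since $j\le n$, the cross-cuts that meet all of $O_1,\dots,O_j$ form a nonempty open set. When $n=3$, we arrange that none of them has a neighborhood on an irreducible cubic. This is automatic if no open subset of $O_1$ lies on one. Otherwise, take $O_1$ from the start inside an irreducible cubic $\cX$. Then $\fh_1$ preserves $\cX$, so it is tangent to the interior of $M\cap\cX$. If $j\ge2$, we may therefore shrink $O_2$ to be disjoint from $\cX$. If $j=1$, we additionally require the cross-cuts to meet $M\setminus\cX$.

By the Local Theorem, one of these cross-cuts has a rotational neighborhood. Its field $X$ is trace-free of rank two. By stability $X\in\fh_j$, so $X$ is tangent to all of $M$. By Lemma \ref{L:compact}, after a projective map the flow of $X$ consists of Euclidean rotations about a point. Since $X$ has rank two, these are the rotations about a subspace of codimension two.
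\end{proof}

\end{document}
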